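\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}
\title[Maximum modulus points]{Minimal growth and rigidity in a problem of Erd\H{o}s on maximum modulus points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s asked whether the number $v_f(r)$ of maximum modulus points of an entire function on $|z|=r$ can be unbounded. Pardo-Sim\'on and Sixsmith gave an example of finite order in the Eremenko--Lyubich class $\B$. We find the exact growth threshold in $\B$: examples exist with $\log M(r,f)/\sqrt r$ growing arbitrarily slowly, but not with this ratio bounded. We also show that the maximum modulus points of a function in $\B$ can be prescribed freely on any discrete family of circles. In the other direction, for every transcendental entire function and every $r$ outside a discrete set, the maximum modulus points on $|z|=r$ form one orbit of the symmetry group of $|f|$. This sharpens a recent theorem of Li, and proves a conjecture of Evdoridou, Pardo-Sim\'on and Sixsmith for transcendental functions.
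\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be entire, let $M(r,f)=\max_{|z|=r}|f(z)|$, and let
\[
\M(f)=\{z\in\C:|f(z)|=M(|z|,f)\}
\]
be its \emph{maximum modulus set}. Unless $f$ is a monomial, $\M(f)$ meets the circle $|z|=r$ in a finite number $v_f(r)$ of points. The following is Problem~2.16 in \cite{HL}.

\medskip
\noindent\textbf{Question} (Erd\H{o}s, 1964). Is there a non-monomial entire function with (1) $\limsup_{r\to\infty}v_f(r)=\infty$, or even with (2) $\liminf_{r\to\infty}v_f(r)=\infty$?
\medskip

Herzog and Piranian \cite{HP} answered (1) positively. Pardo-Sim\'on and Sixsmith \cite{PS} then found an example of finite order in the class $\B$ of transcendental entire functions with a bounded set of singular values. They did not determine how small the order can be.

After an approximate positive result in \cite{GP}, part (2) was answered negatively by Li \cite{Li}. He proved that if $f(z)=z^m(a_0+a_kz^k+\cdots)$ with $a_0a_k\neq0$, then $v_f(r)\le2k$ outside a locally finite subset of $(0,\infty)$.

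Every $f\in\B$ satisfies $\log M(r,f)\ge c\sqrt r$ for some $c>0$ and all large $r$. Our first result shows that any excess over this growth is enough for (1), and that some excess is needed.

\begin{theorem}\label{th1}
\begin{enumerate}
\item[(a)] Suppose that $\omega(r)\to\infty$ as $r\to\infty$. There is $f\in\B$ such that $\log M(r,f)\le\omega(r)\sqrt r$ for all large $r$, and $\limsup_{r\to\infty}v_f(r)=\infty$. In particular, $f$ can have order $1/2$.
\item[(b)] If $f\in\B$ and $\log M(r,f)=O(\sqrt r)$, then $v_f(r)=1$ for all large $r$.
\end{enumerate}
\end{theorem}

The construction behind (a) also prescribes the points. Theorem~1.2 of \cite{PS} places one given point of each of a sequence of circles in $\M(f)$. We allow any finite number of points on each circle and exclude all others, though we make no claim about growth for general $E$.

\begin{theorem}\label{th2}
Suppose that $E\subset\C\setminus\{0\}$ has finitely many points in each disc. There is $f\in\B$ such that $\M(f)\cap\{|z|=r\}=E\cap\{|z|=r\}$ whenever the right-hand side is non-empty.
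\end{theorem}

Our last result describes what happens on the other circles. Write $f(z)=z^mg(z^d)$, with $g$ entire, $g(0)\ne0$ and $d$ maximal. The number $d$ is the \emph{inner degree} of $f$. Let $\Sigma(f)$ be the group of rotations about $0$, and reflections in lines through $0$, that preserve $|f|$. It contains exactly $d$ rotations.

\begin{theorem}\label{th3}
Let $f$ be a transcendental entire function of inner degree $d$. For all $r>0$ outside a set with no finite accumulation point, $\M(f)\cap\{|z|=r\}$ is a single orbit of $\Sigma(f)$. For these radii $v_f(r)\in\{d,2d\}$, and $v_f(r)=d$ unless $|f|$ is symmetric in a line through $0$.
\end{theorem}

The number $d$ divides $k$ and can be much smaller. For $\exp(z^k+z^{k+1})$, Li's bound is $2k$ and ours is $2$. The value $2d$ is attained by Li's example $\exp(z^d-z^{2d}/4)$ for $r>1$.

The exceptional set cannot be restricted further. Given $r_n\uparrow\infty$ and positive integers $m_n$, apply Theorem~\ref{th2} to a set with $m_n$ points of modulus $r_n$ and no symmetry. This gives $f\in\B$ with $v_f(r_n)=m_n$ for all $n$, and with $v_f(r)=1$ outside a discrete set.

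Theorem~\ref{th3} also applies as $r\to0$. Thus near the origin $\M(f)$ consists of exactly $d$ or $2d$ curves. This proves \cite[Conjecture~1.6]{EPS} for transcendental functions.

Our construction follows the plan of \cite{PS}: build a conformal model with narrow gates, approximate it as in \cite{Rem}, and adjust parameters by shooting. The new geometry is a sequence of convex walls, which the prescribed circles cross in shallow caps. The proof of Theorem~\ref{th3} starts, as in \cite{Li}, from the inverse branches of $zf'(z)/f(z)$. Two arcs of $\M(f)$ over the same radii give a multiplicative relation among four branches. We show that a non-trivial relation would be algebraic, and then rule it out by studying its poles.

\begin{remark}
We do not know whether Theorem~\ref{th3} holds for all non-monomial polynomials. For these, $v_f$ is bounded by the degree, so Erd\H{o}s' question does not arise.
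\end{remark}

\subsection*{Notation}
The right half-plane is $\HH$, and $D(a,r)$ is an open disc. We write $F^\#(z)=\overline{F(\bar z)}$. The letters $c$ and $C$ in inequalities denote positive constants that may change from line to line.

\section{Background to the construction}

By a \emph{model} we mean a conformal map $\Phi$ of $\HH$ onto a plane domain $\Omega$ such that $\Phi(w)\to\infty$ as $w\to\infty$. We write $G=\Phi^{-1}$, and set $u=\Rea G$ in $\Omega$ and $u=0$ elsewhere. The next lemma is a variant of Rempe's approximation theorem \cite[Theorem~1.7]{Rem}.

\begin{lemma}\label{approx}
There is an absolute constant $C_0$ such that to each model one can assign $f\in\B$ with
\[
|f-e^G/G^2|\le C_0\quad\text{where }u>3,\qquad |f|\le C_0\quad\text{elsewhere}.
\]
If models converge locally uniformly to a model, then the assigned functions converge locally uniformly on the set where $u>3$ for the limit.
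\end{lemma}

\begin{proof}
Let $g(w)=e^w/w^2$. Fix a smooth function $\chi$ of $\Rea w$ that is $0$ for $\Rea w\le2$ and $1$ for $\Rea w\ge3$. Put $F=(\chi g)\circ G$ in $\Omega$ and $F=0$ elsewhere. This is smooth, since $\Phi(\{\Rea w\ge2\})$ is closed. Let
\[
h(z)=\frac1\pi\iint\frac{\bar\partial F(\zeta)}{\zeta-z}\,dA(\zeta)
=\frac1\pi\iint_{2\le\Rea w\le3}\frac{g(w)\,\bar\partial\chi(w)\,\Phi'(w)}{\Phi(w)-z}\,dA(w).
\]
Cut the strip into unit squares $Q$. By Koebe's distortion theorem, $|\Phi'|$ is comparable on $Q$ to a constant $c_Q$. Hence
\[
\iint_Q\frac{|\Phi'|}{|\Phi-z|}\,dA\le\frac C{c_Q}\iint_{\Phi(Q)}\frac{dA(\zeta)}{|\zeta-z|}\le\frac{C\sqrt{\operatorname{area}\Phi(Q)}}{c_Q}\le C.
\]
Since $\sum_Q\max_Q|g|<\infty$, the integral converges uniformly in $z$ and in the model. So $h$ is bounded by an absolute constant and $\bar\partial h=-\bar\partial F$. Thus $f=F+h$ is entire, satisfies the estimates, and depends on $\Phi$ as stated. It is transcendental, being unbounded but bounded on a curve to infinity.

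If $|f(z_0)|$ is large, then $w_0=G(z_0)$ has large real part, and
\[
\log f(\Phi(w))=\log f(z_0)+(w-w_0)+o(1)\quad\text{on }D(w_0,2).
\]
So $\log f$ maps a neighbourhood of $z_0$ conformally onto $D(\log f(z_0),1/2)$. Therefore $f$ has no large singular values.
\end{proof}

We use two standard estimates; see \cite{GM}. The first is \emph{Beurling's estimate}. If $v\ge0$ is continuous and subharmonic, and has a zero on each circle $|z-a|=r$ with $r'\le r\le r''$, then
\begin{equation}\label{beur}
\max_{|z-a|\le r'}v\le C(r'/r'')^{1/2}\max_{|z-a|\le r''}v .
\end{equation}
The second we call the \emph{reflection estimate}. Let $v$ be positive and harmonic in a half-disc and vanish on its diameter. In a smaller concentric half-disc, the quotient of $v$ by the distance to the diameter is comparable to its value at a fixed interior point, and its derivatives are bounded by multiples of that value. The same holds with a circular arc in place of the diameter.

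We also need the shooting lemma of \cite[Lemma~2.4]{PS}, a consequence of the Poincar\'e--Miranda theorem.

\begin{lemma}\label{shoot}
Let $\phi_1,\phi_2,\dots$ be continuous real functions on a countable product of compact intervals. Suppose that $\phi_n\ge0$ whenever the $n$th coordinate is at one end of its interval, and $\phi_n\le0$ whenever it is at the other. Then the $\phi_n$ have a common zero.
\end{lemma}

\section{Proof of Theorem~\ref{th2}}\label{S2}

After adding points on new circles and rotating, we may assume that $E$ is infinite and misses the real axis. Let $r_1<r_2<\cdots$ be the moduli of its points, and let $E_n=E\cap\{|z|=r_n\}$. Put $R_0=r_1/2$ and
\[
R_n=\min\{2r_n,(r_n+r_{n+1})/2\},\qquad \ell_n=\max\{R_{n-1},r_n/2\}.
\]
We place a wall in each of the disjoint annuli $\ell_n<|z|<R_n$. The \emph{data} of the $n$th wall are $E_n/r_n$, $\ell_n/r_n$ and $R_n/r_n$.

Whenever we discuss a single wall, we rescale so that $r_n=1$ and write $E_n=\{e^{i\alpha_1},\dots,e^{i\alpha_p}\}$. Fix $s\in(1,R_n)$ so close to $1$ that the sets $\{|z|\le s,\ \Rea(ze^{-i\alpha_j})\ge1\}$ are disjoint and miss the real axis.

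The wall involves constants $\Lambda>1$ and $\eps,\delta>0$, chosen below. Its parameters are $b_1,\dots,b_p\in[-1,1]$ and $a_2,\dots,a_p\in[1/\Lambda,\Lambda]$, and we put $a_1=1$. Define
\begin{gather*}
\theta_j=\alpha_j+\eps^{3/4}b_j,\qquad L_j(z)=\Rea(ze^{-i\theta_j})-1+\eps a_j,\\
K_n=\{z:|z|<s,\ L_j(z)<0\text{ for all }j\}.
\end{gather*}
The \emph{gate} is the arc $\{se^{i\theta}:|\theta|<\delta\}$, and the \emph{wall} is the rest of $\partial K_n$. We take $\Lambda\eps$ and $\delta$ small in terms of the data. Then the wall lies in its annulus, and the unit circle leaves $K_n$ only in $p$ short arcs, near the points $e^{i\alpha_j}$.

Let $\Omega$ be the complement of the union of $(-\infty,0]$ and all the walls. It is a simply connected domain with locally connected boundary. Each gate cuts off a bounded part of $\Omega$, so there is just one prime end at infinity. Let $G\colon\Omega\to\HH$ be the conformal map sending this prime end to $\infty$ and $z_0=r_1/4$ to $1$. Then $\Phi=G^{-1}$ is a model, and $u$ is continuous and subharmonic in $\C$. Let $f$ be given by Lemma~\ref{approx}.

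The model depends continuously on the parameters, in the product topology. Indeed, the Riemann maps onto the unit disc normalised at $z_0$ do so, by the Carath\'eodory kernel theorem. The image of the $n$th gate separates $0$ from the boundary point corresponding to infinity, and contains the image of the fixed midpoint of the gate. By \eqref{beur}, its diameter tends to $0$ uniformly as $n\to\infty$. So that boundary point also varies continuously.

\begin{proposition}\label{wall}
One can choose $\Lambda,\eps,\delta$, depending only on the data of the $n$th wall, so that the following holds for all parameter values and all choices for the other walls. Let $F(\theta)=\log|f(e^{i\theta})|$. There are disjoint intervals $J_j$, with $\alpha_j$ interior to $J_j$ and $u(e^{i\theta})>3$ on $J_j$, such that:
\begin{enumerate}
\item[(i)] $F$ is strictly concave on each $J_j$, and $F<F(\alpha_1)$ on the rest of the circle;
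\item[(ii)] $F'(\alpha_j)$ has the sign of $b_j$ when $b_j=\pm1$;
\item[(iii)] for $j\ge2$, $F(\alpha_j)-F(\alpha_1)$ is positive if $a_j=\Lambda$, and negative if $a_j=1/\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Here $c$, $C$ and a small radius $\rho$ depend only on the data. Put $\kappa=u((s+R_n)/2)$ and $D_j=D(e^{i\alpha_j},\rho)\cap\{L_j>0\}$. Apply Harnack's inequality in $D(0,R_n)\setminus(\overline{K_n}\cup(-\infty,0])\subset\Omega$, followed by the reflection estimate. This gives
\begin{equation}\label{factor}
u=\kappa q_jL_j\ \text{ on }D_j,\qquad q_j\ge c,\qquad\|q_j\|_{C^2}\le C.
\end{equation}
In the same way, $u\le C\kappa$ and $|G'|\le C\kappa$ on the arc $\gamma=\{|z-s|=\rho\}\setminus\overline{K_n}$. The same bound for $G'$ holds on $D_j$, and along a path of bounded length from $\gamma$ to $D_j$.

Together with the wall, $\gamma$ separates $K_n$ from infinity. So $u\le C\kappa$ on $D(s,\rho)$. By \eqref{beur}, $u\le C\kappa\delta^{1/2}$ on the gate, and hence
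\begin{equation}\label{inside}
u\le C\kappa\delta^{1/2}\ \text{ on }\overline{K_n}.
\end{equation}
As $u(z_0)=1$, it follows that $\kappa\ge c\delta^{-1/2}$. The curve $\Phi([1,\infty))$ meets $\gamma$, and $G=u$ on this curve. Hence $|G|\le C\kappa$ on each $D_j$.

Let $U_j(\theta)=u(e^{i\theta})/\kappa$ on the interval where $L_j(e^{i\theta})=\cos(\theta-\theta_j)-1+\eps a_j$ is positive. Fix $\Lambda$ and let $\eps\to0$. The interval has length $O(\sqrt\eps)$, so \eqref{factor} gives $U_j''\le-c$ and
\[
U_j(\alpha_j)=q_j(e^{i\alpha_j})\,\eps\,(a_j+o(1)),\qquad U_j'(\alpha_j)=q_j(e^{i\alpha_j})\,\eps^{3/4}(b_j+o(1)).
\]
Choose $\Lambda$ large, and then $\eps$ small. The functions $U_j$ now satisfy the sign conditions in (ii) and (iii), with margins independent of $\delta$, and $U_j(\alpha_j)>4\eps^2$. Let $J_j$ be the interval where $U_j\ge\eps^2$.

Finally let $\delta\to0$, so that $\kappa\to\infty$. On the discs of radius $c\eps^2$ about the points $e^{i\theta}$, $\theta\in J_j$, we have $\kappa\eps^2/2\le\Rea G\le|G|\le C\kappa$. So $\log f=G+O(\log\kappa)$ on these discs. By Cauchy's estimates, $F/\kappa-U_j\to0$ in $C^2(J_j)$, uniformly in the parameters. On the rest of the circle, \eqref{inside} gives $u\le\kappa\eps^2$, and so $F\le2\kappa\eps^2$. All the assertions follow for small $\delta$.
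\end{proof}

Make these choices for every wall. Apply Lemma~\ref{shoot}, pairing each $b_j$ with $F'(\alpha_j)$ and each $a_j$, $j\ge2$, with $F(\alpha_j)-F(\alpha_1)$. These functions are continuous by Lemma~\ref{approx}. At a common zero, (i) shows that on each circle $F$ attains its maximum exactly at $\alpha_1,\dots,\alpha_p$. This proves Theorem~\ref{th2}.\qed

\section{Proof of Theorem~\ref{th1}}

In this section $u^*(r)=\max_{|z|=r}u(z)$.

\begin{proof}[Proof of (a)]
Let $\Theta_n$ be a set of $n$ non-real points of the unit circle. Carry out the construction of Section~\ref{S2} with $E_n=r_n\Theta_n$, where $r_1\ge4$ and $r_{n+1}\ge16r_n$. Then $v_f(r_n)=n$. Moreover $\ell_n=r_n/2$ and $R_n=2r_n$, so the data of the $n$th wall depend only on $\Theta_n$. Harnack's inequality along the real axis gives $u(4r_n)\le C_nu(r_n/4)$, where $C_n$ depends only on $\Theta_n$.

In the slit annulus $2r_n<|z|<r_{n+1}/2$, the function $u$ is positive and harmonic, and it vanishes on the slit. Hence
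\[
I(r):=\int_{-\pi}^\pi u(re^{i\theta})\cos(\theta/2)\,d\theta=\alpha\sqrt r+\beta/\sqrt r
\]
there, for some real $\alpha$ and $\beta$. Positivity gives $\alpha+\beta/(2r_n)\ge0$. Considering both signs of $\beta$, we obtain
\[
I(r)/\sqrt r\le2I(4r_n)/\sqrt{4r_n}\qquad\text{for }4r_n\le r\le r_{n+1}/4.
\]
In this range $I(r)$, $u(r)$ and $u^*(r)$ are comparable, with absolute constants, by Harnack's inequality and the reflection estimate. Also $u^*$ is increasing and $u(r_1/4)=1$. By induction and Lemma~\ref{approx},
\[
\log M(r,f)\le C_n'\sqrt r\qquad\text{for }r_n/4\le r\le r_{n+1}/4,
\]
where $C_n'$ depends only on $\Theta_1,\dots,\Theta_n$. It remains to choose $r_n$ so large that $\omega(r)\ge C_n'$ for $r\ge r_n/4$.
\end{proof}

\begin{proof}[Proof of (b)]
We use the length--area method. Choose $R$ so that $D(0,R)$ contains $f(0)$ and the singular values of $f$. By the Denjoy--Carleman--Ahlfors theorem, $\Omega=\{|f|>R\}$ is connected. A branch $G$ of $\log(f/R)$ maps it conformally onto $\HH$; see \cite{EL}. Let $u=\log^+(|f|/R)$. By \eqref{beur} and the hypothesis, $c\sqrt r\le u^*(r)\le C\sqrt r$ for large $r$.

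Let $V$ be a component of $\exp^{-1}(\Omega)$. Then $\varphi(\zeta)=\log G(e^\zeta)$ maps $V$ conformally onto $S=\{|\Ima w|<\pi/2\}$. Choose $x_0$ so that $\Rea\varphi>0$ where $\Rea\zeta\ge x_0$, and put $V_x=V\cap\{x_0<\Rea\zeta<x\}$. We need three estimates.

First, the area of $V_x$ is at most $2\pi x+O(1)$.

Second, $\arg G$ increases by a total of $\pi$ along the arcs of $\Omega\cap\{|z|=e^x\}$. This follows by integrating $d\arg G$ around the boundary of $\Omega\cap\{|z|<e^x,\ |G|>1\}$. Since $\Rea\varphi'=\partial_y\Ima\varphi$, we get $\iint_{V_x}\Rea\varphi'\,dA=\pi x+O(1)$.

Third, $\varphi(V_x)$ lies in $\{a+ib\in S:a>0,\ e^a\cos b\le Ce^{x/2}\}$, which has area $\pi x/2+O(1)$. Therefore
\[
\iint_{V_x}|\varphi'-\tfrac12|^2\,dA\le\frac{\pi x}2-\pi x+\frac{\pi x}2+O(1)=O(1).
\]

Put $\psi=\varphi^{-1}$. Changing variables, we see that $\psi'-2$ is square integrable near the right end of $S$. So $\psi'(w+T)\to2$ locally uniformly in $S$ as $T\to+\infty$. For large $r$, choose $T$ so that $z_r=e^{\psi(T)}$ has modulus $r$. Then
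\begin{equation}\label{sqrt}
u(z_rz)/u(z_r)\to\Rea\sqrt z\qquad(r\to\infty)
\end{equation}
locally uniformly in $\C\setminus(-\infty,0]$, together with all derivatives.

The subharmonic functions $u(z_rz)/\sqrt r$ are locally uniformly bounded. Take any sequence of radii along which $u(z_r)/\sqrt r$ has a limit $c'$. Along it, these functions tend to $c'\Rea\sqrt z$ in $L^1_{\rm loc}(\C)$. By Hartogs' lemma, the upper limit of their maxima on a compact set is at most the maximum of $c'\Rea\sqrt z$ on that set.

Applied to the unit circle, this gives $c'>0$. Applied to the arc $3\le|\theta|\le\pi$, it then gives $u(z_re^{i\theta})<u(z_r)/2$ on this arc for large $r$. On $|\theta|\le3$, the convergence to $\cos(\theta/2)$ in \eqref{sqrt} is in $C^2$. So the maximum is attained at only one point.
\end{proof}

\section{Background to the rigidity theorem}

If $f(z)=z^mg(z^d)$, then Theorem~\ref{th3} for $f$ follows from the same statement for $g$. So from now on $f$ is transcendental, $f(0)\ne0$ and $d=1$. Put
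\[
A(z)=zf'(z)/f(z),
\]
and let $k$ be the order of the zero of $A$ at $0$. Since $d=1$,
\begin{equation}\label{norot}
A(cz)\equiv A(z)\quad\text{only if}\quad c=1,
\end{equation}
and the same holds for $A^\#$. The theorem will follow from the next proposition.

\begin{proposition}\label{key}
Let $x_1(t),x_2(t)$ be holomorphic branches of $A^{-1}$ near a real point, and put $y_1=x_2^\#$ and $y_2=x_1^\#$. If $x_1y_2=x_2y_1$, then one of the functions
\[
\lambda=\frac{x_2}{x_1}=\frac{y_2}{y_1},\qquad\mu=\frac{y_1}{x_1}=\frac{y_2}{x_2}
\]
is constant.
\end{proposition}

\emph{Until the proposition is proved, we suppose that $\lambda$ and $\mu$ are both non-constant.} Note that $y_1,y_2$ are branches of $(A^\#)^{-1}$. In this section we show that the four branches are algebraically related.

Let $a$ be a finite tuple of branches of $A^{-1}$ and $(A^\#)^{-1}$ at a common point. Write $Z(a)$ for the Riemann surface of all its unramified analytic continuations in $t$. We identify $Z(a)$ with the set of values of the tuple. This is an irreducible analytic curve with a discrete set removed.

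\begin{lemma}\label{dense}
Let $a$ be a subtuple of $b$, and let $D\subset Z(a)$ be a domain. Each component of the preimage of $D$ in $Z(b)$ projects onto a dense subset of $D$.
\end{lemma}

\begin{proof}
By induction, we may assume that $b$ has one extra entry, say a branch of $A^{-1}$. Let $W$ be such a component, and let $p\in D$ lie in the closure of its image. Take a neighbourhood of $p$ in $D$ that $t$ maps conformally onto a disc $\Delta$. Over it, $W$ contains a component of $A^{-1}(\Delta)$ with the critical points removed. By Iversen's theorem \cite[Chapter~XI]{Nev}, $A$ maps each such component onto a dense subset of $\Delta$. So the closure of the image of $W$ is open in $D$, and therefore equals $D$.
\end{proof}

Put $Z=Z(x_1,x_2,y_1,y_2)$. Given functions $a,b$ on $Z$, where $a$ may be a tuple, we call $b$ \emph{finite over} $a$ if $b$ takes a bounded number of values on each fibre of $a$. This relation is transitive.

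When $a$ and $b$ consist of coordinates, \emph{it is enough to have such a bound over some non-empty open subset of $Z(a)$}. Indeed, $n$ points of one fibre with distinct values of $b$ can be combined into one long tuple. By Lemma~\ref{dense}, this tuple can be continued to any open subset of $Z(a)$, and the $n$ values stay distinct outside a discrete set.

\begin{lemma}\label{alg}
The functions $x_2,y_1,y_2$ are algebraic over $\C(x_1)$.
\end{lemma}

\begin{proof}
This is clear if $A$ is rational, so suppose that it is transcendental. For small $\eps$, let $V$ and $V^\#$ be the components containing $0$ of $\{|A|<\eps\}$ and $\{|A^\#|<\eps\}$. On them, $A$ and $A^\#$ are $k$th powers of conformal maps. We first claim that, on $Z$,
\begin{equation}\label{cover}
x_1\in V\quad\Longrightarrow\quad x_2\in V\ \text{ or }\ y_1\in V^\#.
\end{equation}

Otherwise there is a component $W$ of $\{|t|<\eps\}\subset Z$ on which $|x_1|\le C|t|^{1/k}$ and $|x_2|,|y_1|\ge c$. Then $|y_2|\ge c|t|^{-1/k}$ on $W$. By Lemma~\ref{dense}, $y_2(W)$ is dense in a component $D$ of $\{|A^\#|<\eps\}$. Thus $|A^\#(w)|\ge c|w|^{-k}$ on $D$. So $A^\#$ has no zeros in $D$, and $D$ is unbounded. Its complement is also unbounded, since $A^\#$ is transcendental. This makes $D$ a direct tract of $1/A^\#$. By a theorem of Fuchs \cite[Theorem~2.1]{BRS}, the maximum of $\log|1/A^\#|$ on $D\cap\{|w|=r\}$, divided by $\log r$, tends to infinity. This contradiction proves \eqref{cover}.

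Next, one of $x_2,y_1$ is finite over $x_1$. (The argument is a version of B.~H.~Neumann's lemma on coverings by cosets.) Suppose that neither is. Then there are points with $x_1\in V$ and $x_2\notin V$. Over the corresponding open subset of $Z(x_1,x_2)$, \eqref{cover} leaves at most $k$ values for $y_1$. So $y_1$ is finite over $(x_1,x_2)$. Similarly $x_2$ is finite over $(x_1,y_1)$. Now \eqref{cover} bounds the number of values of $(x_2,y_1)$ over each $x_1\in V$, a contradiction.

By symmetry, for each member of either of the sets $\{x_1,y_2\}$ and $\{x_2,y_1\}$, some member of the other set is finite over it. Following these relations, we reach a cycle. So there are two functions, one from each set, that are finite over each other. We treat the case of $x_1$ and $x_2$; the other cases are the same, with $\lambda$ or $\mu$ as the ratio.

The closure of $Z(x_1,x_2)$ in $\C^2$ is an analytic curve on which both projections have bounded fibres. It therefore has finite area in the product of two spheres. By the theorems of Bishop and Chow \cite{Chi}, it is algebraic. As $\lambda$ is non-constant, $x_1$ and $x_2$ are algebraic over $\C(\lambda)$.

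One of $x_1,y_2$ is finite over $y_1$. In either case $\lambda$ is finite over $y_1$, and so is $y_2=\lambda y_1$. Likewise $y_1$ is finite over $y_2$. As before, $y_1$ and $y_2$ are algebraic over $\C(\lambda)$.
\end{proof}

\section{Proof of Theorem~\ref{th3}}

Let $\K$ be an algebraic closure of $\C(x_1,x_2,y_1,y_2)$. Any finitely many elements of $\K$ are meromorphic functions on some compact Riemann surface. The words ``point'', ``zero'' and ``pole'' refer to such a surface, large enough for the functions at hand. With $t=A(x_1)$, put
\[
X=\{\xi\in\K:A(\xi)=t\},\qquad Y=\{\eta\in\K:A^\#(\eta)=t\}.
\]
A \emph{pair} is an element $(\xi,\eta)$ of $X\times Y$, and its \emph{ratio} is $\eta/\xi$.

By \eqref{norot}, distinct elements of $X$ are never proportional, and the same holds in $Y$. The local form of $A$ at $0$ shows that at most $k$ elements of $X$ vanish at a given point, and that they vanish there to the same order.

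\begin{lemma}\label{sym}
Suppose that $n\ge1$ distinct pairs have the same non-constant ratio, and that this ratio is finite at all poles of their second coordinates. If the elementary symmetric functions $e_1,\dots,e_{n-1}$ of the first coordinates have no poles, then $n=1$.
\end{lemma}

\begin{proof}
At a pole of the ratio, all the first coordinates vanish. So the constants $e_1,\dots,e_{n-1}$ are zero. The first coordinates then have the same $n$th power, and hence are proportional.
\end{proof}

\subsection{The case of rational $A$}
Here $f=Pe^Q$ for polynomials $P,Q$, with $q=\deg Q\ge1$. So $A$ has a pole of order $q$ at infinity, and its other poles are simple.

Consider a point where $t=\infty$, and put $s=t^{1/q}$. Exactly $q$ elements of $X$ have a pole there, and we call them \emph{polar}. They have the form $\phi(\omega s)$ with $\omega^q=1$, where $\phi$ is a Laurent series in $1/s$ of degree one. The other elements are power series in $1/t$ with non-zero constant term. The same holds for $Y$. Moreover,
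\begin{equation}\label{polar}
\begin{gathered}\text{the quotient of distinct polar elements of $X$, or of $Y$,}\\ \text{is not a series in $1/t$.}\end{gathered}
\end{equation}
Indeed, if $\phi(\omega s)/\phi(s)$ is invariant under $s\mapsto\omega s$, then its $q$th power is $1$, so it is constant.

If $\mu$ vanished at our point, then $x_1,x_2$ would be polar and $y_1,y_2$ would not. The identity $x_2/x_1=y_2/y_1$ would contradict \eqref{polar}. Similarly $\mu$ has no pole there.

Let $n\ge2$ be the number of pairs with ratio $\mu$. In each of them, both entries are polar or neither is. Comparing leading coefficients, we see that the polar pairs, if there are any, form one orbit of the group of rotations $s\mapsto\omega s$ that fix $\mu$. If there is also a non-polar pair, then $\mu$ is a series in $1/t$. In that event all $q$ rotations fix $\mu$, and $n>q$.

Suppose that $n\le q$. At a pole of any first coordinate, all $n$ pairs are then polar, and they form an orbit of the $n$th roots of unity. So $e_i$ is a series in $s^{-n}$ of size $O(|s|^i)$, and has no pole if $i<n$. This contradicts Lemma~\ref{sym}.

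Suppose that $n>q$. At every point with $t=\infty$ there is a non-polar pair. So $\mu$, and each of its conjugates over $\C(t)$, is a series in $1/t$ with non-zero constant term. Let $y^*$ be a conjugate of $y_j$ over $\C(x_j)$. At a pole of $x_j$, both $y^*$ and $y_j$ are polar, and their quotient is a series in $1/t$. By \eqref{polar}, $y^*=y_j$. Hence $y_j\in\C(x_j)$, and likewise $x_j\in\C(y_j)$.

As $x_j$ and $y_j$ have the same poles, $y_j=a_jx_j+b_j$ for some constants, and $b_j\ne0$. From $\mu=a_1+b_1/x_1=a_2+b_2/x_2$ we obtain constants $a,b$ with
\[
x_2=\frac{ax_1}{1+bx_1},\qquad\text{and so}\qquad y_1=\frac{\bar ay_2}{1+\bar by_2}.
\]
Here $b\ne0$ since $\lambda$ is non-constant, and $a^k=1$ since $A(x_2)=A(x_1)$. The relation $x_1y_2=x_2y_1$ becomes $(1+bx_1)(1+\bar by_2)=1$, that is, $\bar by_2=-bx_2/a$. So $\mu$ is constant, a contradiction.

\subsection{The case of transcendental $A$}
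\emph{All elements of $X\cup Y$ have the same poles, with the same orders.} The poles of each are exactly the essential singularities of $t$. To compare orders, let $S(r)$ be the spherical area covered by $A$ on $D(0,r)$, counted with multiplicity. This function is unbounded, and is the same for $A^\#$. Suppose that two elements have poles of orders $e>e'$ at one point. Computing the area covered by $t$ on an annulus with inner radius $\eps$ about that point in two ways gives
\[
eS(c\eps^{-e})\le e'S(C\eps^{-e'})+O(1)\le e'S(c\eps^{-e})+O(1)\qquad(\eps\to0),
\]
which is impossible.

Using Puiseux expansions at a pole, identify $\K$ with the field of algebraic functions of $x_1=e^\zeta$, viewed as germs on right half-planes. Each element of $X\cup Y$ is asymptotic to a non-zero multiple of $e^\zeta$. We call the multiplier its \emph{leading coefficient}.

The germs $\gamma$ with $e^\gamma\in X$ form a group $\Gamma$ under composition, and
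\[
\gamma(\zeta)=\zeta+\theta(\gamma)+o(1)\qquad(\Rea\zeta\to+\infty)
\]
for a homomorphism $\theta\colon\Gamma\to\C$. Let $T$ be its kernel. The group $\Gamma$ acts on $\K$ by substitution. It is transitive on $X$ and on $Y$, and $\gamma$ multiplies leading coefficients by $e^{\theta(\gamma)}$. The group $T$ acts freely on $X$ and on $Y$, and its orbits consist of the elements with a given leading coefficient.

Let $\G$ be the group of $\C$-automorphisms of $\K$ that send $x_1$ into $X$. It preserves $X$ and $Y$. It contains the substitutions from $\Gamma$, and contains $\Gal(\K/\C(\xi))$ for every $\xi\in X\cup Y$.

\begin{lemma}\label{U}
Suppose that $T$ is non-trivial. There is $U\in\K$, whose poles are at the same points as those of $x_1$, such that $\G$ acts on $U$ by maps $U\mapsto\pm U+c$, with kernel $N=\Gal(\K/\C(U))$. Non-trivial elements of $T$ act by non-trivial translations.
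\end{lemma}

\begin{proof}
We first show that $T$ is cyclic. Let $\tau(\zeta)=\zeta+be^{-\beta\zeta}+\cdots$ belong to $T$, where $b\ne0$ and $\beta>0$ is rational. This is a parabolic germ in a suitable root of $e^{-\zeta}$, so the Leau--Fatou theory applies \cite[\S10]{Mil}. Every $\zeta_0$ with large real part lies in an attracting petal of $\tau$ or of $\tau^{-1}$, say of $\tau$. There is a Fatou coordinate $w$ there, with $w\circ\tau=w+1$. Along orbits, $w$ and $w'$ are asymptotic to non-zero multiples of $e^{\beta\zeta}$. In particular $(\tau^n)'(\zeta_0)\to0$.

The function $a(\zeta)=A(e^\zeta)$ is $\tau$-invariant, and its residues are positive integers, being multiplicities of zeros of $f$. If $\zeta_0$ were a pole, the residue at $\tau^n(\zeta_0)$ would be $(\tau^n)'(\zeta_0)$ times the residue at $\zeta_0$. So $a$ has no poles with large real part. Hence $a=F(w)$ on a petal, where $F$ is entire, non-constant and $1$-periodic.

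Let $\tilde\tau\in T$ have exponent $\tilde\beta\ge\beta$. In the coordinate $w$, we have $\tilde\tau(w+n)-n\to w+c$ locally uniformly for some $c$, and all these maps preserve $F$. So $c$ is a period of $F$. Local injectivity of $F$ at a non-critical point shows that $\tilde\tau(w)=w+c$. As $\tilde\tau$ is not the identity, $c\ne0$, and so $\tilde\beta=\beta$. Thus all exponents agree, and $T$ embeds in the group of periods of $F$, which is cyclic.

Let $\tau$ generate $T$. For $\gamma\in\Gamma$ we have $\gamma\tau\gamma^{-1}=\tau^{\pm1}$, so $e^{\beta\theta(\gamma)}=\pm1$. Hence only finitely many leading coefficients occur. We can therefore identify $X$ with $\Z\times\{1,\dots,p\}$, with $\tau$ acting as the shift. Let $X_+$ be the half on which the first coordinate is positive.

We now use the standard index of a group acting on a graph with two ends. Choose finitely many edges whose $T$-translates make $X$ a connected graph, and add all their $\G$-translates. Stabilisers in $\G$ are Galois groups, so they have finite orbits, and the graph is locally finite. Its edges thus have bounded length, and finitely many of them leave $X_+$. It follows that, for $\sigma\in\G$, the set $\sigma X_+$ differs by a finite set from $X_+$ or from its complement. The first alternative defines a subgroup $\G^+$ of index at most two. On it,
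\[
\operatorname{ind}\sigma=\#(\sigma X_+\setminus X_+)-\#(X_+\setminus\sigma X_+)
\]
is a homomorphism to $\Z$. It is non-zero on $\tau$, and changes sign under conjugation by $\G\setminus\G^+$. It vanishes on elements that fix a vertex, since their orbits are finite.

The kernel $N$ of the index is therefore normal in $\G$. An $N$-orbit meets each $T$-orbit at most once, so it is finite. Also $N$ contains the open subgroup $\G^+\cap\Gal(\K/\C(x_1))$ of $\Gal(\K/\C(x_1))$. So the fixed field $L$ of $N$ lies in a finite extension of $\C(x_1)$. It contains the product of the elements of $Nx_1$, which is non-constant. Thus $L$ is the function field of a compact Riemann surface, and $N=\Gal(\K/L)$.

On this surface $\tau$ has infinite order, and it fixes the point $\Rea\zeta=+\infty$ with multiplier $1$. So the surface is a sphere, and $L=\C(U)$ with $U\circ\tau=U+1$. Modulo $N$, elements of $\G^+$ commute with $\tau$, and the other elements invert it. They therefore act by translations and by maps $U\mapsto c-U$ respectively.

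The values of $U$ at the poles of $x_1$ form a finite $\tau$-invariant set, which must be $\{\infty\}$. Since $N$ permutes the points over $U=\infty$ transitively, all of them are poles of $x_1$.
\end{proof}

Suppose for the moment that $T$ is non-trivial. For $\xi\in X\cup Y$, let $W(\xi)$ be the set of values of $U$ at the zeros of $\xi$, and let the \emph{centre} $m(\xi)$ be its mean. The group $\G$ moves these sets by the affine maps of Lemma~\ref{U}.

The group $\Gal(\K/\C(\xi))$ has finite orbits, so it acts on $U$ through a group of order at most two. Hence $W(\xi)$ has one or two points, and the zeros of $\xi$, counted with multiplicity, are equally distributed over them. If there are two points, then $\xi$ has two simple zeros on the surface of $\C(\xi,U)$, and some automorphism fixing $\xi$ reflects $U$ in $m(\xi)$.

If $T$ is trivial, put $m(\xi)=0$ for all $\xi$. In both situations, \emph{an element of $X$, or of $Y$, is determined by its leading coefficient and its centre}.

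\begin{lemma}\label{centre}
Two pairs with the same non-constant ratio, whose four entries have the same centre, are equal.
\end{lemma}

\begin{proof}
Let $\Pi$ be the set of all pairs with this ratio whose entries have this centre. The first coordinates all vanish at a pole of the ratio, so $n=\#\Pi\le k$. Consider any pole of the first coordinates. After applying an element of $\G$, we may assume that it is $\Rea\zeta=+\infty$, and that $e^\zeta$ is one of the first coordinates.

Let $(\xi,\eta),(\xi',\eta')\in\Pi$, and let $\gamma\in\Gamma$ satisfy $\xi\circ\gamma=\xi'$. Then $\gamma$ fixes the centre. So $\eta\circ\gamma$ and $\eta'$ have the same centre and leading coefficient, and are equal. Hence $\gamma$ fixes the ratio and permutes $\Pi$.

It follows that the $n$ distinct leading coefficients of the first coordinates form a group. So some $\gamma$ with $\theta(\gamma)=2\pi i/n$ permutes $\Pi$. If $e_j\ne0$ has leading term $ce^{s\zeta}$, then $s\le j$, and invariance under $\gamma$ gives $s\in n\Z$. Thus $e_j$ has no pole for $j<n$, and Lemma~\ref{sym} gives $n=1$.
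\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Only the case of transcendental $A$ remains. Since $x_1\ne x_2$, Lemma~\ref{centre} shows that $T$ is non-trivial, and that the centres of $x_1,x_2,y_1,y_2$ are not all equal. We begin with three observations.

First, $\#W(\xi)$ is the same for all $\xi\in X\cup Y$. To see this, extend $F\mapsto F^\#$ from $\C(x_1,x_2,y_1,y_2)$ to an antilinear automorphism of $\K$. It interchanges $X$ and $Y$ and normalises $\G$. By Lemma~\ref{U}, $N$ is the largest normal subgroup of $\G$ with finite orbits on $X$, and also on $Y$. So the automorphism normalises $N$, and sends $U$ to an affine function of $U$. Hence $\#W(x_1)=\#W(y_2)$.

Second, let $L\subset\K$ be a finite extension of $\C(U)$. Then
\begin{equation}\label{two}
\begin{gathered}L=\C(U)\text{ if $L$ is preserved by automorphisms}\\ \text{that reflect $U$ in two different points.}\end{gathered}
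\end{equation}
Indeed, the finite branch values of $U$ then form a finite set invariant under a translation, so there are none.

Third, let $\nu(\xi)$ be the uniform probability measure on $W(\xi)$. Counting the zeros of $x_1y_2=x_2y_1$ gives
\begin{equation}\label{meas}
\nu(x_1)+\nu(y_2)=\nu(x_2)+\nu(y_1).
\end{equation}
Here $\nu(x_2)$ is a translate of $\nu(x_1)$, and $\nu(y_2)$ is a translate of $\nu(y_1)$. Integrating $U$ and $U^2$ shows that $m(x_1),m(y_2)$ have the same sum, and the same sum of squares, as $m(x_2),m(y_1)$. This leaves two cases.

\medskip
\emph{Case 1: $m(x_1)=m(y_1)\ne m(x_2)=m(y_2)$.}
By \eqref{meas}, $\nu(x_1)-\nu(y_1)$ equals a non-trivial translate of itself. So $W(x_1)=W(y_1)$. At a zero of $\mu$ both $y_1$ and $y_2$ vanish, so the distinct sets $W(y_1)$ and $W(y_2)$ meet. They therefore have two points each.

Write $x_2=x_1\circ\gamma$ with $\gamma\in\Gamma$. Comparing centres and leading coefficients gives $y_2=y_1\circ\gamma$, and so $\mu\circ\gamma=\mu$. Now $\gamma$ moves $m(x_1)$, but preserves the finite non-empty set of values of $U$ at the zeros of $\mu$. So it acts on $U$ as a reflection. By Lemma~\ref{centre}, the pair $(x_1\circ\gamma^2,y_1\circ\gamma^2)$ equals $(x_1,y_1)$.

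Let $U\sim ce^{\beta\zeta}$. Applying the substitution $\zeta\mapsto\zeta+2\pi i$ shows that $2\beta\in\Z$. We have found that $e^{2\theta(\gamma)}=1$ and $e^{\beta\theta(\gamma)}=-1$. Hence $e^{\theta(\gamma)}=-1$ if $\beta\in\Z$, and $e^{\theta(\gamma)}=1$ otherwise. So $x_2$ is determined by $x_1$ and $m(x_2)$.

The same reasoning applies to the images of our four functions under $\Gal(\K/\C(x_1,U))$. Thus $x_2\in\C(x_1,U)$, and by symmetry $\C(x_1,U)=\C(x_2,U)$. By \eqref{two}, this field is $\C(U)$. So $x_1$ is a quadratic polynomial in $U$, and by the same argument so is $y_1$. They have the same roots, so $\mu$ is constant. This is a contradiction.

\medskip
\emph{Case 2: $m(x_1)=m(x_2)\ne m(y_1)=m(y_2)$.}
Here $W(x_1)=W(x_2)$ and $W(y_1)=W(y_2)$. These two sets are distinct, and they meet because $\lambda$ has a zero. So $W(x_1)=\{U_0,U_1\}$, where $U_1\notin W(y_1)$.

Let $O$ be the set of elements of $X$ with centre $m(x_1)$. It is a single $N$-orbit, because $x_1$ is fixed by an automorphism reflecting $U$ in $m(x_1)$. The elements of $\Gamma$ fixing this centre act on $O$, by multiplying leading coefficients, as a simply transitive finite cyclic group. Those that also fix $U$ give a subgroup $H$ of index at most two.

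For $j=0,1$, call two elements of $O$ \emph{$j$-equivalent} if they have the same zeros over $U_j$. Both relations are $N$-invariant, and a reflection interchanges them. So all their classes have the same size $e$. Since $H$ acts freely with at most two orbits, the stabiliser in $H$ of any class has order $e$ or $e/2$.

Suppose that $e>2$. As $H$ is cyclic, the stabilisers of the two classes containing $x_1$ share a non-trivial element. It sends $x_1$ to a different element of $X$ with the same zeros and poles. This contradicts \eqref{norot}. Hence $e\le2$.

The function $x_2/x_1=y_2/y_1$ has no zeros or poles over $U_1$. So $\{x_1,x_2\}$ is a $1$-equivalence class, and $\Gal(\K/\C(x_1,U))$ fixes $x_2$. On the surface of $\C(x_1,U)$, the functions $x_1,x_2$ have degree two, the same poles and a common zero. So $\lambda$ has degree one, and $\C(x_1,U)=\C(\lambda)$.

In the same way $\C(y_1,U)=\C(\lambda)$. By \eqref{two}, this field is $\C(U)$. So $x_1$ and $x_2$ are quadratic polynomials in $U$ with the same roots, and $\lambda$ is constant. This contradiction proves the proposition.
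\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Fix $R>0$, and consider the set of $(z,w)\in\M(f)^2$ with $|z|=|w|\le R$ and $w\notin\Sigma(f)z$. It is definable in the o-minimal structure of globally subanalytic sets. Suppose that infinitely many radii occur. By definable choice and analytic cell decomposition \cite{DM}, there is then an interval on which we can choose such points $z(r),w(r)$, of modulus $r$, real analytically in $r$.

At a maximum modulus point, $\Ima A=-\partial_\theta\log|f|=0$. Differentiating along the two arcs therefore gives
\[
A(z(r))=\frac{d\log M(r,f)}{d\log r}=A(w(r)).
\]
This common real value $t(r)$ is non-constant, since $A$ is non-constant. On a subinterval where $t'(r)\ne0$, we have $z=x_1(t)$ and $w=x_2(t)$ for holomorphic branches of $A^{-1}$. Moreover $x_1x_1^\#=r^2=x_2x_2^\#$, so Proposition~\ref{key} applies.

If $\lambda$ is constant, then $z=w$ by \eqref{norot}. If $\mu$ is constant, then $\bar w=\mu z$, $|\mu|=1$, and $A^\#(\mu\zeta)\equiv A(\zeta)$. Integrating this identity gives $|f(\overline{\mu\zeta})|\equiv|f(\zeta)|$. So the reflection $\zeta\mapsto\overline{\mu\zeta}$ belongs to $\Sigma(f)$ and maps $z$ to $w$. Both conclusions contradict the choice of $z$ and $w$. Hence only finitely many radii in $(0,R]$ are exceptional.
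\end{proof}

\end{document}
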